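\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}[1]{{}_{\cl{#1}}\mathfrak{M}}
\newcommand{\DMod}[1]{{}_{\cl{#1}}\mathfrak{DM}}

\begin{document}

\title{$\Delta$-EQUIVALENCE FUNCTORS AND INVARIANT PROJECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eleftherakis proved that a functor implementing a $\Delta$-equivalence of unital dual operator algebras preserves invariant projection lattices, completely isometric representations and reflexivity. We give a short proof which starts from the definition of such a functor and does not represent it as a tensor product. The invariant projections of a module are the range projections of the module maps into it, so they are preserved for formal reasons. The other assertions are deduced from this one. We also recover the application to CSL algebras.
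\end{abstract}

\section{Introduction.}

Rieffel \cite{rif} called two $W^*$-algebras Morita equivalent when their categories of normal representations are equivalent through $*$-functors. A Morita theory for nonselfadjoint operator algebras was developed by Blecher, Muhly and Paulsen \cite{bmp}. Eleftherakis \cite{ele}, \cite{ele2} extended Rieffel's notion to unital dual operator algebras under the name $\Delta$-equivalence, and showed with Paulsen that it amounts to stable isomorphism \cite{ep}. The main theorem of \cite{ele3} says that every functor implementing a $\Delta$-equivalence preserves lattices, completely isometric representations and reflexivity. The aim of this note is to prove it directly from the definition.

The proof in \cite{ele3} begins by replacing the functor with a concrete one, and this takes most of \cite{ele2}. The universal representations of Blecher and Solel \cite{bs} produce a bimodule, a tensor product functor is built from the bimodule, and the given functor is shown to be equivalent to it. Complete isometries and lattices are then handled by estimates and density arguments in the tensor product. Preservation of complete isometries was also proved by Blecher and Kashyap \cite[Theorem 3.10]{bk} for weak$^*$ Morita equivalence, and by Koutsonikos-Kouloumpis \cite[Lemma 3.6]{kk} for induced representations of dual operator systems. These results start from a given bimodule. To apply them to an arbitrary functor one still has to identify it with a tensor product.

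In section 2 we do without universal representations, tensor products and the Morita theorem of \cite{ele2}. The lattices come first, from an observation about range projections. They yield a TRO equivalence for \emph{every} normal representation, before anything is known about norms. Applied to a direct sum of two representations, this gives the assertion on complete isometries in one line of equalities. The first and last of these steps are the new ones. In the middle step we borrow the space of intertwiners from \cite{ele}, \cite{ele2}, and the passage to infinite multiplicity from \cite[Theorem 2.7]{ele3}. Computing a norm by conjugation with a column of intertwiners is also a familiar device \cite{ele3}, \cite{kk}. Section 3 treats CSL algebras. Numbered references to \cite{bk}, \cite{ele}, \cite{ele2}, \cite{ele3} and \cite{kk} follow the arXiv versions.

We fix some notation. We write $[\cl S]$ for the linear span of $\cl S$, $\cl S'$ for its commutant and $\cl S^{-w^*}$ for its $w^*$-closure. The diagonal of an operator algebra $\cl A$ is $\Delta(\cl A)=\cl A\cap\cl A^*$. The direct sums of copies of a Hilbert space $H$ and of an operator $T$, indexed by a set $\Lambda$, are $H^\Lambda$ and $T^\Lambda$. For $\Lambda=\mathbb N$ we write $H^\infty$ and $T^\infty$, and similarly for algebras and representations.

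For a unital algebra $\cl S\subset B(H)$, $\Lat(\cl S)$ is the set of projections $P$ with $P^\bot\cl SP=0$. For a set $\cl L$ of projections, $\Alg(\cl L)$ consists of the operators $T$ with $P^\bot TP=0$ for all $P\in\cl L$. We put $\Rf(\cl S)=\Alg(\Lat(\cl S))$ and call $\cl S$ \textbf{reflexive} if $\cl S=\Rf(\cl S)$. It is standard that
\begin{equation}\label{closure}
\cl S^{-w^*}=\{T\in B(H): T^\infty\in\Rf(\cl S^\infty)\}.
\end{equation}
Indeed, the right side is $w^*$-closed and contains $\cl S$. If $T\notin\cl S^{-w^*}$, the Hahn--Banach theorem gives $\xi,\eta\in H^\infty$ with $\eta\perp\cl S^\infty\xi$ and $\langle T^\infty\xi,\eta\rangle\neq0$, so the closure of $\cl S^\infty\xi$ is not invariant under $T^\infty$.

A \textbf{ternary ring of operators (TRO)} is a subspace $\cl M\subset B(H,K)$ with $\cl M\cl M^*\cl M\subset\cl M$.

\begin{definition}\cite{ele}
For $w^*$-closed algebras $\cl S\subset B(H)$, $\cl T\subset B(K)$ and a TRO $\cl M\subset B(H,K)$, the notation $\cl S\stackrel{\cl M}{\sim}\cl T$ means that $\cl T=[\cl M\cl S\cl M^*]^{-w^*}$ and $\cl S=[\cl M^*\cl T\cl M]^{-w^*}$. If this holds for some $\cl M$, the algebras are \textbf{TRO equivalent}.
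\end{definition}

The next lemma is known, and we include its proof. Part (i) is the usual structure theorem for normal homomorphisms \cite[Theorem IV.5.5]{tak}; compare Paschke's lemma \cite[8.5.23]{bm}. Parts (ii) and (iii) come from \cite[Proposition 2.1, Theorem 3.3]{ele}.

\begin{lemma}\label{vn}
Let $\sigma:\cl C\to\cl E$ be a $*$-isomorphism of von Neumann algebras acting on $H$ and $K$, and let $\cl M=\cl M_\sigma$ be the TRO
$$\{N\in B(H,K): NX=\sigma(X)N\ \text{for all}\ X\in\cl C\}.$$

(i) There is an isometry $V:K\to H^\Lambda$, for some set $\Lambda$, with $V\sigma(X)=X^\Lambda V$ for all $X\in\cl C$. Thus $V$ is a column $(N_i^*)_{i\in\Lambda}$ with $N_i\in\cl M$ and $\sum_iN_iN_i^*=I$ strongly.

(ii) If $w^*$-closed algebras $\cl S,\cl T$ satisfy $\cl M\cl S\cl M^*\subset\cl T$ and $\cl M^*\cl T\cl M\subset\cl S$, then $\cl S\stackrel{\cl M}{\sim}\cl T$.

(iii) $\Alg(\cl L)\stackrel{\cl M}{\sim}\Alg(\sigma(\cl L))$ for every set $\cl L$ of projections in $\cl C$.
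\end{lemma}
\textbf{Proof} Taking adjoints gives $\cl M_\sigma^*=\cl M_{\sigma^{-1}}$. So $\cl M$ is indeed a TRO, and the roles of $H$ and $K$ are symmetric.

(i) Split $K$ into orthogonal cyclic subspaces $\overline{\cl E\xi}$. Since $*$-isomorphisms are normal, for each $\xi$ the positive functional $X\mapsto\langle\sigma(X)\xi,\xi\rangle$ has the form $X\mapsto\langle X^\infty\eta,\eta\rangle$ with $\eta\in H^\infty$. Then $\sigma(X)\xi\mapsto X^\infty\eta$ extends to an intertwining isometry $\overline{\cl E\xi}\to H^\infty$. Let $V$ be the direct sum of these isometries.

(ii) Each $T\in\cl T$ is the $w^*$-limit, over finite sets $F\subset\Lambda$, of the operators $\sum_{i,j\in F}N_i(N_i^*TN_j)N_j^*\in[\cl M\cl S\cl M^*]$. The other equality follows by symmetry.

(iii) For $M,N\in\cl M$, $T\in\Alg(\cl L)$ and $P\in\cl L$ we have
$$\sigma(P)^\bot MTN^*\sigma(P)=MP^\bot TPN^*=0.$$
This is the first inclusion required in (ii), and the second is symmetric. $\qquad\Box$

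\medskip

A \textbf{normal representation} of a unital dual operator algebra $\cl A$ is a unital, completely contractive, $w^*$-continuous homomorphism $\alpha:\cl A\to B(H)$. We use three basic facts from \cite{bm}: a normal representation restricts to a $*$-homomorphism on $\Delta(\cl A)$; completely isometric normal representations exist; and their ranges are $w^*$-closed, by the Krein--Smulian theorem.

The pairs $(H,\alpha)$ are the objects of two categories. In $\Mod A$ the morphisms are the bounded $\cl A$-module maps, and they form the spaces $\Hom_{\cl A}(H_1,H_2)$. In $\DMod A$ they are the bounded $\Delta(\cl A)$-module maps. The adjoint of a morphism of $\DMod A$ is again one, and the endomorphisms of $(H,\alpha)$ in $\DMod A$ form the von Neumann algebra $\alpha(\Delta(\cl A))'$, which contains $\Lat(\alpha(\cl A))$.

\begin{definition}\cite{ele2}
A \textbf{$\Delta$-equivalence functor} is an equivalence $\cl F:\Mod A\to\Mod B$ which extends to an equivalence $\DMod A\to\DMod B$, also denoted by $\cl F$, satisfying $\cl F(T^*)=\cl F(T)^*$. When one exists, $\cl A$ and $\cl B$ are \textbf{$\Delta$-equivalent}.
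\end{definition}

As in \cite{ele2} and \cite{ele3}, functors are linear on morphisms and equivalences are implemented by unitary module maps (see Example \ref{ex}). The result to be proved combines Theorems 2.4, 2.6, 2.7 and 2.8 of \cite{ele3}.

\begin{theorem}[Eleftherakis]\label{main}
Let $\cl F:\Mod A\to\Mod B$ be a $\Delta$-equivalence functor, let $(H,\alpha)\in\Mod A$, and let $(\cl F(H),\beta)$ be its image.

(i) $\cl F(\Lat(\alpha(\cl A)))=\Lat(\beta(\cl B))$.

(ii) If $\alpha$ is a complete isometry, then so is $\beta$, and the algebras $\alpha(\cl A)$, $\beta(\cl B)$ are TRO equivalent.

(iii) If $\alpha$ is a complete isometry and $\alpha(\cl A)$ is reflexive, then $\beta(\cl B)$ is reflexive.
\end{theorem}

\section{What the equivalence functors preserve.}

Let $\cl F$, $(H,\alpha)$ and $\beta$ be as in Theorem \ref{main}. We use only the following parts of the definition.
\begin{itemize}
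\item[(a)] $\cl F$ is linear, preserves adjoints, and is bijective on each morphism space of $\DMod A$.
\item[(b)] $\cl F(\Hom_{\cl A}(H_1,H_2))=\Hom_{\cl B}(\cl F(H_1),\cl F(H_2))$ for all objects $H_1,H_2$.
\item[(c)] Every object of $\Mod B$ is unitarily equivalent to the image of an object of $\Mod A$.
\end{itemize}
By (a), $\cl F$ sends isometries to isometries and restricts to a $*$-isomorphism
$$\sigma:\alpha(\Delta(\cl A))'\to\beta(\Delta(\cl B))'.$$
We put $\cl M=\cl M_\sigma$.

\medskip

\noindent\textbf{Proof of Theorem \ref{main}(i)} Write $r(T)$ for the projection onto the closed range of $T$. The range of a module map is invariant. Conversely, a closed invariant subspace is an object of $\Mod A$ and is the range of its inclusion map. Hence
\begin{equation}\label{range}
\Lat(\alpha(\cl A))=\{r(T): T\in\Hom_{\cl A}(H_1,H),\ H_1\in\Mod A\},
\end{equation}
and likewise for $\beta$. For such a $T$ we have $TT^*\in\alpha(\Delta(\cl A))'$. A $*$-isomorphism preserves range projections, because $r(X)$ is the least projection $P$ in the algebra with $PX=X$. Therefore
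$$\cl F(r(T))=\sigma(r(TT^*))=r(\cl F(T)\cl F(T)^*)=r(\cl F(T)).$$
By (b) and (c), the operators $\cl F(T)$ are all the $\cl B$-module maps into $\cl F(H)$, up to a unitary change of domain. By (\ref{range}) for $\beta$, their range projections are exactly the elements of $\Lat(\beta(\cl B))$. $\qquad\Box$

\begin{proposition}\label{tro}
For every object $(H,\alpha)$,
$$\Rf(\alpha(\cl A))\stackrel{\cl M}{\sim}\Rf(\beta(\cl B))\qquad\text{and}\qquad
\alpha(\cl A)^{-w^*}\stackrel{\cl M}{\sim}\beta(\cl B)^{-w^*}.$$
\end{proposition}
\textbf{Proof} The first relation follows from Theorem \ref{main}(i) and Lemma \ref{vn}(iii). We obtain the second by applying the first to $(H^\infty,\alpha^\infty)$.

Let $J_n:H\to H^\infty$ be the coordinate inclusions. The $\cl F(J_n)$ are isometric $\cl B$-module maps with orthogonal ranges. These ranges span $\cl F(H^\infty)$, since $\bigvee_nJ_nJ_n^*=I$ and a $*$-isomorphism preserves suprema. So the $\cl F(J_n)$ identify the module $\cl F(H^\infty)$ with $(\cl F(H)^\infty,\beta^\infty)$. Under this identification $\cl F$ acts entrywise on each $X=(X_{mn})\in\alpha^\infty(\Delta(\cl A))'$, because
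$$\cl F(J_m)^*\cl F(X)\cl F(J_n)=\cl F(J_m^*XJ_n)=\sigma(X_{mn}).$$
Thus $N^\infty X=\cl F(X)N^\infty$ for $N\in\cl M$, that is, $N^\infty$ belongs to the TRO associated with the object $H^\infty$. For $M,N\in\cl M$ and $T\in\alpha(\cl A)^{-w^*}$, the first relation for $H^\infty$ now gives
$$(MTN^*)^\infty\in M^\infty\,\Rf(\alpha(\cl A)^\infty)\,(N^\infty)^*\subset\Rf(\beta(\cl B)^\infty).$$
By (\ref{closure}), $MTN^*\in\beta(\cl B)^{-w^*}$. In the same way $\cl M^*\beta(\cl B)^{-w^*}\cl M\subset\alpha(\cl A)^{-w^*}$, and Lemma \ref{vn}(ii) applies. $\qquad\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{main}(ii)} By (c) there is an object $(H_0,\alpha_0)$ whose image is a completely isometric representation of $\cl B$. Let $\gamma=\alpha\oplus\alpha_0$ act on $L=H\oplus H_0$, and let $(\cl F(L),\delta)$ be its image. The representation $\gamma$ is completely isometric because it contains $\alpha$. So is $\delta$, because the image of the inclusion $H_0\to L$ embeds $\cl F(H_0)$ isometrically as a submodule of $\cl F(L)$.

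Let $J:H\to L$ be the inclusion and $P=JJ^*$. Since $\alpha$ is completely isometric, multiplying the entries of a finite matrix over $\gamma(\cl A)$ by $P$ does not change its norm. The norm of an operator matrix is the supremum of the norms of its finite submatrices, so
\begin{equation}\label{norm}
\|Z\|=\|ZP^\Lambda\|\quad\text{for every $Z\in B(L^\Lambda)$ with entries in $\gamma(\cl A)$.}
\end{equation}

Apply Lemma \ref{vn}(i) to $\cl F:\gamma(\Delta(\cl A))'\to\delta(\Delta(\cl B))'$. We get an isometry $V=(N_i^*)_i:\cl F(L)\to L^\Lambda$ with $V^*P^\Lambda=\cl F(P)V^*$. Let $B\in\cl B$. By Proposition \ref{tro} for $L$, the entries $N_i^*\delta(B)N_j$ of $V\delta(B)V^*$ lie in $\gamma(\cl A)^{-w^*}=\gamma(\cl A)$. Hence, by (\ref{norm}),
$$\|B\|=\|V\delta(B)V^*\|=\|V\delta(B)V^*P^\Lambda\|=\|V\delta(B)\cl F(P)V^*\|=\|\beta(B)\|.$$
The last equality holds because $\delta(B)\cl F(P)=\cl F(J)\beta(B)\cl F(J)^*$ and $V$, $\cl F(J)$ are isometries. The same equalities hold for $B\in M_n(\cl B)$, with $V$, $P$ and $J$ replaced by their $n$-fold direct sums. So $\beta$ is a complete isometry.

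Both $\alpha(\cl A)$ and $\beta(\cl B)$ are now $w^*$-closed, and Proposition \ref{tro} says that $\alpha(\cl A)\stackrel{\cl M}{\sim}\beta(\cl B)$. $\qquad\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{main}(iii)} By (ii) and Proposition \ref{tro},
$$\beta(\cl B)=[\cl M\alpha(\cl A)\cl M^*]^{-w^*}=[\cl M\,\Rf(\alpha(\cl A))\cl M^*]^{-w^*}=\Rf(\beta(\cl B)).\qquad\Box$$

\section{An application and an example.}

A \textbf{CSL algebra} is an algebra $\cl A=\Alg(\cl L)$, where $\cl L$ is a lattice of commuting projections. It is reflexive, and $\Delta(\cl A)'=\cl L''$ is abelian. The following are Proposition 3.1 and the new implication in Theorem 3.2 of \cite{ele3}.

\begin{theorem}\label{csl}
Let a CSL algebra $\cl A$ be $\Delta$-equivalent to a unital dual operator algebra $\cl B$.

(i) There is a completely isometric normal representation $\beta$ of $\cl B$ such that $\beta(\cl B)$ is a CSL algebra TRO equivalent to $\cl A$.

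(ii) If $\cl B$ is itself a CSL algebra, then $\cl A$ and $\cl B$ are TRO equivalent.
\end{theorem}
\textbf{Proof} (i) Apply Theorem \ref{main} to the identity representation of $\cl A$. The lattice $\Lat(\beta(\cl B))=\sigma(\Lat(\cl A))$ is commutative.

(ii) If the commutant of a von Neumann algebra is abelian, it equals the centre. This applies to $\Delta(\cl B)$, and also to $\beta(\Delta(\cl B))$, whose commutant is $\sigma(\Delta(\cl A)')$. Since $\beta$ carries the first centre onto the second, $\theta=\beta^{-1}\circ\sigma$ is a $*$-isomorphism of $\Delta(\cl A)'$ onto $\Delta(\cl B)'$. A projection $Q\in\Delta(\cl B)'$ lies in $\cl B$, so $Q^\bot\cl BQ=0$ if and only if $\beta(Q)^\bot\beta(\cl B)\beta(Q)=0$. Thus $\theta(\Lat(\cl A))=\Lat(\cl B)$, and Lemma \ref{vn}(iii) finishes the proof. $\qquad\Box$

\medskip

The converse of (ii) is a general fact, quoted in \cite{ele3} from \cite[Theorem 1.3]{ele2}: TRO equivalent unital $w^*$-closed algebras are $\Delta$-equivalent. We have not used it. The other implication of that theorem of \cite{ele2}, that $\Delta$-equivalent algebras have TRO equivalent completely isometric normal representations, is contained in Theorem \ref{main}(ii).

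Finally, the convention that equivalences are implemented by unitaries cannot be relaxed in Theorem \ref{main}(ii).

\begin{example}\label{ex}{\em
Let $\cl A\subset M_2(\mathbb C)$ be spanned by $I$ and the matrix unit $E=E_{12}$, so that $\Delta(\cl A)=\mathbb CI$. With $D=\mathrm{diag}(1,-1)$, the map $\phi(A)=\frac34A+\frac14DAD$ is a completely contractive automorphism of $\cl A$ sending $E$ to $E/2$. Put $\cl F(H,\alpha)=(H,\alpha\circ\phi)$ and $\cl F(T)=T$. Then (a) and (b) hold. If $P$ is the projection onto $\ker\alpha(E)$, then $P+2P^\bot$ is an invertible module map from $(H,\alpha)$ to $(H,\alpha\circ\phi)$. So (c) holds with similarity in place of unitary equivalence. But $\|\alpha(\phi(E))\|\le\frac12$, so no representation in the image of $\cl F$ is isometric.}
\end{example}

\end{document}
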